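# A short proof of the weighted isoperimetric inequality in a wedge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brock, Chiacchio and Mercaldo proved that centered balls are isoperimetric in the positive orthant for the density $e^{c|x|^2}x_1^{k_1}\cdots x_N^{k_N}$, where $c,k_i\ge0$. We give a short direct proof. A volume-preserving radial map bounds the squared perimeter below by a sum of two squares, and the ball minimizes each of them. Beyond calculus and basic measure theory, the only result used is the Prékopa–Leindler inequality. The proof also gives uniqueness, stability, and an extension to all convex cones.

## 1. The theorem

Let $N\ge1$ and $W=(0,\infty)^N$. In this paper $B_r$ denotes $\{x\in W:|x|<r\}$. For a measure $d\nu=\phi\,dx$ with $\phi\in C^1(W)$ positive, put $\operatorname{div}_\nu X=\phi^{-1}\operatorname{div}(\phi X)$. The perimeter of a measurable set $E\subset W$ relative to $W$ is

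$$
P_\nu(E)=\sup\Big\{\int_E\operatorname{div}_\nu X\,d\nu:\ X\in C^1_c(W;\mathbb R^N),\ |X|\le1\Big\}.
$$

For smooth $E$ it equals $\int_{\partial E\cap W}\phi\,d\mathcal H^{N-1}$.

**Theorem 1** (Brock–Chiacchio–Mercaldo [4]). *Let $c,k_1,\dots,k_N\ge0$ and $d\mu=e^{c|x|^2}x_1^{k_1}\cdots x_N^{k_N}\,dx$. If $R>0$ and $E\subset W$ is measurable with $\mu(E)=\mu(B_R)$, then*

$$P_\mu(E)\ge P_\mu(B_R).$$

### Previous results

The only earlier proof of the full statement that I know is the original one. It has three layers.

1. The half-plane case, with density $y^ke^{c(x^2+y^2)}$, is proved in [3]. That proof uses Steiner symmetrization, a priori estimates, existence, boundedness and smoothness of a minimizer, and the second variation.
2. An implicitly defined change of angle reduces the quadrant to the half-plane [4].
3. Higher dimensions follow by induction, using a symmetrization theorem for product measures [1].

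Special cases have other proofs. For $c=0$, Cabré and Ros-Oton [5] used the Alexandrov–Bakelman–Pucci method, and with Serra [6] they treated homogeneous weights satisfying a concavity condition on convex cones. Milman and Rotem [14] obtained such inequalities from Brunn–Minkowski inequalities, as Lions and Pacella [13] had done without weights.

The density $e^{c|x|^2}$ on $\mathbb R^N$ was treated by Borell [2]; see also [15]. This implies Theorem 1 when all $k_i$ are integers (see [6]). Chambers [7] treated all smooth radial log-convex densities on $\mathbb R^N$, and Fusco and La Manna [8] proved quantitative versions.

### What is new

The proof below replaces all three layers. It uses no symmetrization, no induction on the dimension, no existence or regularity theory, no PDE and no optimal transport. It applies directly to measurable sets, in every dimension and for all real $k_i\ge0$.

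The new ingredients are a Pythagorean inequality for the perimeter (Lemma B) and the convexity of one explicit function of one variable (Lemma C). Together they reduce $c>0$ to $c=0$. The case $c=0$ (Lemma A) is the standard Brunn–Minkowski argument, as in [13, 14]. We prove it in full, so no isoperimetric inequality is assumed. Section 6, which is not needed for Theorem 1, records what else the argument gives.

Some of the ideas have precedents. Radial test fields were used by Kolesnikov and Zhdanov [11, 12], and convexity of area as a function of volume by Howe [10]. For $e^{c|x|^2}$ those methods apply to large balls. Kolesnikov [11] also proposed bounding the perimeter by a Euclidean term plus a large-volume term, by analogy with the inequality $L^2\ge4\pi A+A^2$ in the hyperbolic plane. Our argument gives a sharp splitting of this kind.

## 2. Three lemmas and the proof of Theorem 1

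Write $x=r\theta$ with $r=|x|$ and $\theta\in S=W\cap\mathbb S^{N-1}$. Multiplying $\mu$ by a constant does not affect the theorem. So let $w$ be the multiple of $\prod x_i^{k_i}$ with $\int_Sw\,d\theta=1$, and put

$$
dm=w\,dx,\qquad d\mu=e^{cr^2}dm,\qquad D=N+\sum_i k_i,\qquad h(r)=e^{cr^2}r^{D-1}.
$$

Then $d\mu=h(r)\,dr\,w(\theta)\,d\theta$, and

$$
\mu(B_r)=\int_0^rh,\qquad P_\mu(B_r)=h(r),\qquad m(B_r)=\frac{r^D}{D},\qquad P_m(B_r)=r^{D-1}.
$$

**Lemma A.** *If $A\subset W$ is measurable and $0<m(A)<\infty$, then $P_m(A)\ge(D\,m(A))^{1-1/D}$.*

This is Theorem 1 for $c=0$. From now on assume $c>0$.

Define $\rho=\rho(r)$ by $m(B_\rho)=\mu(B_r)$. Explicitly,

$$
\Big(\frac\rho r\Big)^D=\int_0^1e^{cr^2t^2}\,Dt^{D-1}dt. \tag{1}
$$

Thus $1<(\rho/r)^D\le e^{cr^2}$ for $r>0$. Differentiating $\rho^D/D=\int_0^rh$ gives

$$
\rho'=\frac{h}{\rho^{D-1}}\ \ge\ \frac\rho r\ >\ 1. \tag{2}
$$

The map $\Phi(r\theta)=\rho(r)\theta$ is a smooth diffeomorphism of $W$. It carries $\mu$ to $m$, because $\rho^{D-1}d\rho=h\,dr$. By (2) we can define functions $K>0$ and $g$ of $r$ by

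$$
h^2=(\rho^{D-1})^2+K^2,\qquad g=K'/h. \tag{3}
$$

So $K^2$ is the difference between the squared perimeters of a $\mu$-ball and an $m$-ball of equal volume, and $g$ is the derivative of $K$ with respect to that volume. We also regard $g$ as a radial function on $W$.

**Lemma B.** *If $E\subset W$ is measurable and $\mu(E)<\infty$, then*

$$
P_\mu(E)^2\ \ge\ P_m(\Phi(E))^2+\Big(\int_Eg\,d\mu\Big)^2 .
$$

**Lemma C.** *We have $K(0+)=0$, and $K$ has positive second derivative with respect to $v=\mu(B_r)$. Consequently $g$ is positive and strictly increasing.*

**Proof of Theorem 1.** Since $m(\Phi(E))=\mu(E)=m(B_{\rho(R)})$, Lemma A gives

$$P_m(\Phi(E))\ge\rho(R)^{D-1}.$$

By Lemma C, $\int_{B_R}g\,d\mu=\int_0^RK'=K(R)$, and $g-g(R)$ is negative in $B_R$ and nonnegative outside it. Since $\mu(E)=\mu(B_R)$,

$$
\int_Eg\,d\mu-K(R)=\int(1_E-1_{B_R})\,(g-g(R))\,d\mu=\int_{E\triangle B_R}|g-g(R)|\,d\mu\ \ge0. \tag{4}
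$$

Lemma B now yields

$$
P_\mu(E)^2\ge\rho(R)^{2D-2}+K(R)^2=h(R)^2=P_\mu(B_R)^2.\qquad\blacksquare
$$

We prove the lemmas in the order C, B, A.

## 3. Proof of Lemma C

Let $F=K^2=h^2-\rho^{2D-2}$. A dot denotes the derivative

$$\frac d{dv}=\frac1h\,\frac d{dr}=\frac1{\rho^{D-1}}\,\frac d{d\rho}.$$

The point is to show that $\dddot F>0$. Put

$$
\lambda=(D-1)(D-2),\qquad s=cr^2,\qquad q=\frac{r^3\rho'}{\rho^3}=e^s\Big(\frac r\rho\Big)^{D+2}.
$$

Differentiating three times gives

$$
\begin{aligned}
\tfrac12\dot F&=h'-(D-1)\rho^{D-2},\\
\tfrac12\ddot F&=\frac{h''}h-\frac\lambda{\rho^2}=4c^2r^2+(4D-2)c+\lambda\Big(\frac1{r^2}-\frac1{\rho^2}\Big),\\
\tfrac14r^3h\,\dddot F&=4s^2-\lambda(1-q).
\end{aligned} \tag{5}
$$

To estimate $q$, let $\langle\cdot\rangle$ be the mean with respect to the probability measure $Dt^{D-1}dt$ on $[0,1]$, and let $y=1-t^2$. Then

$$
\langle y\rangle=\frac2{D+2},\qquad\langle y^2\rangle=\frac8{(D+2)(D+4)}.
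$$

Formula (1) reads $(\rho/r)^D=e^s\langle e^{-sy}\rangle$. Hence

$$
-\log q=\frac{D+2}D\Big(s\langle y\rangle+\log\langle e^{-sy}\rangle\Big).
$$

The bracket is nonnegative by Jensen's inequality. It is at most $s^2\langle y^2\rangle/2$, because $\log z\le z-1$ and $e^{-z}\le1-z+z^2/2$ for $z>0$. Therefore

$$
0\le1-q\le-\log q\le\frac{4s^2}{D(D+4)}. \tag{6}
$$

Since $D\ge1$, we have $\lambda<D(D+4)$. So (5) and (6) give $\dddot F>0$.

As $r\to0$, (1) gives $\rho/r=1+O(r^2)$. Hence $F=O(r^{2D})$, and by (5), $\dot F=O(r^D)$ and $\ddot F=O(1)$. In particular $K(0+)=0$, and the function

$$4K^3\ddot K=2F\ddot F-\dot F^2$$

tends to $0$ as $v\to0$. Its derivative is $2F\dddot F>0$, so $\ddot K>0$.

Thus $g=\dot K$ is strictly increasing. By convexity, $g\ge K/v>0$. $\blacksquare$

## 4. Proof of Lemma B

Take $Z\in C_c^1(W;\mathbb R^N)$ with $|Z|\le1$, and $\chi\in C^1_c(W)$ with $0\le\chi\le1$. Define two fields in $C^1_c(W;\mathbb R^N)$:

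$$
X=(d\Phi)^{-1}(Z\circ\Phi),\qquad Y=\chi\,\frac Kh\,\theta .
$$

Their divergences are

$$
\operatorname{div}_\mu X=(\operatorname{div}_mZ)\circ\Phi,\qquad
\operatorname{div}_\mu Y=\frac{\partial_r(\chi K)}h=\chi g+\frac Kh\,\partial_r\chi. \tag{7}
$$

For the first identity, note that $\int X\cdot\nabla(\psi\circ\Phi)\,d\mu=\int Z\cdot\nabla\psi\,dm$ for every $\psi\in C^1_c(W)$, since $\Phi$ carries $\mu$ to $m$. Then integrate both sides by parts. The second identity is the divergence in polar coordinates.

Let $a,b>0$ with $a^2+b^2=1$. We claim that $|aX+bY|\le1$. Write $Z(\Phi(x))=z\theta+Z^\perp$ with $Z^\perp\perp\theta$. The differential $d\Phi$ multiplies $\theta$ by $\rho'=h/\rho^{D-1}$, and multiplies vectors orthogonal to $\theta$ by $\rho/r\ge1$. By Cauchy–Schwarz and (3),

$$
|aX+bY|^2\le\Big(az\,\frac{\rho^{D-1}}h+b\chi\,\frac Kh\Big)^2+a^2|Z^\perp|^2\le a^2z^2+b^2+a^2|Z^\perp|^2\le1 .
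$$

So $aX+bY$ is admissible in the definition of $P_\mu(E)$, and (7) gives

$$
P_\mu(E)\ge a\int_{\Phi(E)}\operatorname{div}_mZ\,dm+b\int_E\Big(\chi g+\frac Kh\,\partial_r\chi\Big)d\mu .
$$

Now take $\chi=\chi_j=\xi_j(\theta)\zeta_j(r)$. Here $\xi_j\in C^1_c(S)$ and $\zeta_j\in C^1_c((0,\infty))$ take values in $[0,1]$ and tend pointwise to $1$, and $\zeta_j'\ge-1/j$. Since $0<K/h\le1$, the last integrand is at least $\chi_jg-1/j$.

Let $j\to\infty$, using Fatou's lemma, $g>0$ and $\mu(E)<\infty$. Then take the supremum over $Z$. This gives

$$
P_\mu(E)\ge a\,P_m(\Phi(E))+b\int_Eg\,d\mu. \tag{8}
$$

Taking the supremum over $(a,b)$ proves the lemma. $\blacksquare$

## 5. Proof of Lemma A

We use the **Prékopa–Leindler inequality** (see [9]): if $0<t<1$ and $f,f_0,f_1\ge0$ are integrable functions on $\mathbb R^N$ such that

$$f((1-t)x+ty)\ge f_0(x)^{1-t}f_1(y)^t\quad\text{for all }x,y,$$

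then $\int f\ge(\int f_0)^{1-t}(\int f_1)^t$.

Since $w$ is log-concave on $W$, applying this to $w$ times indicator functions gives

$$m((1-t)U_0+tU_1)\ge m(U_0)^{1-t}m(U_1)^t$$

for bounded open sets $U_0,U_1\subset W$. Put $I(v)=(Dv)^{1-1/D}$ for $v>0$, and $I(0)=0$.

*Open sets.* Let $U\subset W$ be bounded and open, with $m(U)=\sigma^D/D>0$, and let $\varepsilon>0$. Take $U_0=U/\sigma$, $U_1=B_1$ and $t=\varepsilon/(\sigma+\varepsilon)$. Since $m$ is homogeneous of degree $D$,

$$
m(U+B_\varepsilon)\ge\frac{(\sigma+\varepsilon)^D}D\ge m(U)+\varepsilon I(m(U)). \tag{9}
$$

*Smooth functions.* Let $0\le u\in C^1_c(\mathbb R^N)$ and $u^\varepsilon(x)=\max_{|y|\le\varepsilon}u(x+y)$. With level sets taken in $W$, we have $\{u^\varepsilon>t\}\supset\{u>t\}+B_\varepsilon$. Apply (9) to each nonempty set $\{u>t\}$ and integrate over $t>0$.

As $\varepsilon\to0$, the quotients $(u^\varepsilon-u)/\varepsilon$ tend to $|\nabla u|$. They are uniformly bounded and have uniformly bounded supports. Hence

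$$
\int_W|\nabla u|\,dm=\lim_{\varepsilon\to0}\int_W\frac{u^\varepsilon-u}{\varepsilon}\,dm\ge\int_0^\infty I(m\{u>t\})\,dt. \tag{10}
$$

*Measurable sets.* Fix a probability density $\eta\in C_c^\infty(W)$ and set

$$f_\delta(x)=\int1_A(x+\delta y)\,\eta(y)\,dy .$$

These functions are smooth on $\mathbb R^N$ and tend to $1_A$ almost everywhere as $\delta\to0$. We have

$$
x+y\in W\quad\text{and}\quad w(x)\le w(x+y)\qquad\text{for all }x,y\in W. \tag{11}
$$

By Fubini's theorem, this gives $\int_Wf_\delta\,dm\le m(A)$.

Next, $P_m(A)$ is the supremum of $\int_A\operatorname{div}G\,dx$ over all $G\in C_c^1(W;\mathbb R^N)$ with $|G|\le w$. By (11), this class of fields is preserved by $G\mapsto G(\cdot-\delta y)$ for $y\in W$. So for each such $G$,

$$
-\int_W\nabla f_\delta\cdot G\,dx=\int\eta(y)\int_A(\operatorname{div}G)(x-\delta y)\,dx\,dy\le P_m(A).
$$

Taking the supremum over $G$ gives $\int_W|\nabla f_\delta|\,dm\le P_m(A)$.

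Finally, fix $\psi\in C^1_c(\mathbb R^N)$ with $0\le\psi\le1$, $\psi(0)=1$ and $|\nabla\psi|\le1$. Applying (10) to $u_\delta(x)=\psi(\delta x)f_\delta(x)$, we get

$$
P_m(A)+\delta\,m(A)\ge\int_0^1I(m\{u_\delta>t\})\,dt .
$$

Since $u_\delta\to1_A$ almost everywhere, Fatou's lemma gives $\liminf_{\delta\to0}m\{u_\delta>t\}\ge m(A)$ for $0<t<1$. The function $I$ is nondecreasing and is continuous at $m(A)$. A second application of Fatou's lemma gives $P_m(A)\ge I(m(A))$. $\blacksquare$

This completes the proof of Theorem 1.

## 6. What else the proof gives

**Corollary 2** (uniqueness and stability). *In Theorem 1, let $c>0$. There is $C>0$, depending only on $\mu$ and $R$, such that*

$$P_\mu(E)-P_\mu(B_R)\ge C\,\mu(E\triangle B_R)^2 .$$

*In particular, $B_R$ is the only minimizer, up to null sets.*

*Proof.* Take $a=\rho(R)^{D-1}/h(R)$ and $b=K(R)/h(R)$ in (8). Lemma A and (4) give

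$$
P_\mu(E)-P_\mu(B_R)\ge b\int_{E\triangle B_R}|g-g(R)|\,d\mu .
$$

Let $v_0=\mu(B_R)$ and $\tau=\mu(E\triangle B_R)\le2v_0$. Let $\gamma>0$ be the minimum of $\ddot K$ over $v_0/2\le v\le3v_0/2$. The shell $\{x:|\mu(B_{|x|})-v_0|<\tau/4\}$ has measure $\tau/2$, and outside it $|g-g(R)|\ge\gamma\tau/4$. So the integral is at least $\gamma\tau^2/8$. $\blacksquare$

Unlike the original proof, ours never uses that $\mu$ is a product measure. It therefore gives the following result, which to my knowledge is new in this generality.

**Theorem 3.** *Let $N\ge2$ and let $W\subset\mathbb R^N$ be a nonempty open convex cone. Let $w\in C^1(W)$ be positive, log-concave and homogeneous of degree $\alpha\ge0$. Let $\varphi\in C^2([0,\infty))\cap C^3((0,\infty))$ satisfy*

$$\varphi(0)=\varphi'(0)=0,\qquad \varphi''>0\ \text{ and }\ \varphi'''\ge0\ \text{ on }(0,\infty).$$

*Then the conclusions of Theorem 1 and Corollary 2 hold for $d\mu=e^{\varphi(|x|)}w\,dx$ on $W$.*

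For example, one may take $\varphi(r)=cr^p$ with $c>0$ and $p\ge2$.

*Proof.* Put $D=N+\alpha$ and $h=e^{\varphi}r^{D-1}$, and replace $cr^2t^2$ by $\varphi(rt)$ in (1). We check the three lemmas.

*Lemma A.* For $x,y\in W$ and $0<t<1$,

$$
w(x+y)\ge w\Big(\frac x{1-t}\Big)^{1-t}w\Big(\frac yt\Big)^t\ge w(x)^{1-t}w(y)^t .
$$

Letting $t\to0$ gives (11). It follows that $w$ is bounded on $B_1$, because $\overline{B_1}+y$ is a compact subset of $W$. So $w$ can be normalized as before, and Section 5 applies unchanged.

*Lemma C.* Inequality (2) holds because $\varphi$ is strictly increasing and $\varphi(0)=0$. Since $\varphi'$ is convex and vanishes at $0$, both $\varphi''$ and $\varphi'/r$ are nondecreasing, and

$$
2\varphi\le r\varphi'\le r^2\varphi'',\qquad \varphi(rt)\le t^2\varphi(r)\quad(0\le t\le1).
$$

Put $s=\varphi(r)$. The second line of (5) becomes

$$
\tfrac12\ddot F=(\varphi')^2+\varphi''+2(D-1)\frac{\varphi'}r+\lambda\Big(\frac1{r^2}-\frac1{\rho^2}\Big).
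$$

Hence

$$
\tfrac14r^3h\,\dddot F\ge r^3\varphi'\varphi''-\lambda(1-q)\ge4s^2-\lambda(1-q).
$$

Now $(\rho/r)^D\le e^s\langle e^{-sy}\rangle$, so the upper bound for $1-q$ in (6) still holds. Since $D\ge2$, we have $0\le\lambda<D(D+4)$, and therefore $\dddot F>0$. The estimates as $r\to0$ are unchanged, because $\varphi=O(r^2)$, $\varphi'=O(r)$ and $\varphi''=O(1)$.

*Lemma B.* Section 4 applies unchanged, since $\Phi$ is a $C^2$ diffeomorphism of $W$. If $W=\mathbb R^N$, this remains true at the origin by (1), because $x\mapsto\varphi(|x|)$ is $C^2$.

Theorem 1 and Corollary 2 follow from the lemmas exactly as before. $\blacksquare$
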